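\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\Ker{\operatorname{Ker}}
\def\tr{\operatorname{tr}}
\def\End{\operatorname{End}}
\def\Gal{\operatorname{Gal}}
\def\Frob{\operatorname{Frob}}
\def\Ind{\operatorname{Ind}}
\def\GL{\operatorname{GL}}
\def\GSp{\operatorname{GSp}}
\def\SO{\operatorname{SO}}
\def\Hyp{\mathrm{H}}

\begin{document}

\title{Power-saving bounds for the Frobenius traces of a rational abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over $\Q$ of dimension $g$ and let $t\in\Z$. We show that the number of primes $p\le x$ at which $A$ has Frobenius trace $t$ is $O_A(x^{1-1/(8g^2+4g+8)})$, unless $t=0$ and these primes fail to have density zero. We assume neither the Generalized Riemann Hypothesis (GRH) nor anything about the Galois image of $A$. The proof combines the recent zero-free half-plane for Dedekind zeta functions with a Chebotarev estimate for $\ell$-adic extensions that has the strength predicted by Artin's conjecture but does not assume it. For generic abelian surfaces and $t=0$ we obtain the exponent $31/32$ unconditionally and $7/8$ under GRH, where the previous exponent was $10/11$.
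\end{abstract}

\maketitle

\section{Introduction}

At each prime $p$ of good reduction, an abelian variety $A/\Q$ of dimension $g$ has a $p$-Weil polynomial
$$
P_{A,p}(X)=X^{2g}+a_{1,p}X^{2g-1}+\dots+p^{g-1}a_{1,p}X+p^g\in\Z[X].
$$
The integer $-a_{1,p}$ is the trace of Frobenius, and $|a_{1,p}|\le 2g\sqrt p$. We are interested in how often it takes a prescribed value. Writing $N_A$ for the product of the bad primes, we put
$$
\pi_A(x,t):=\#\{p\le x:\ p\nmid N_A,\ a_{1,p}=t\}.
$$

For an elliptic curve without complex multiplication, S.~Lang and H.~Trotter \cite{LaTr} conjectured an asymptotic formula for $\pi_A(x,t)$ of order $\sqrt x/\log x$. The first upper bounds are due to J-P.~Serre \cite{Se81}. Under GRH, M.R.~Murty, V.K.~Murty and N.~Saradha \cite{MuMuSa} reached the exponent $4/5$, and D.~Zywina \cite{Zy} sharpened the logarithmic factor. Without GRH, J.~Thorner and A.~Zaman \cite{ThZa} proved $\pi_A(x,t)\ll x(\log\log x)/(\log x)^2$, and N.D.~Elkies \cite{El} proved $\pi_A(x,0)\ll x^{3/4}$.

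In higher dimension, call $A$ \emph{generic} if it is principally polarized and its adelic Galois image is open in $\GSp_{2g}(\hat\Z)$. For such $A$, A.C.~Cojocaru, R.~Davis, A.~Silverberg and K.E.~Stange \cite[Theorem 1]{CoDaSiSt} proved that, with $\alpha=1/(2g^2+g+1)$,
\begin{equation}\label{cdss}
\pi_A(x,t)\ll \frac{x}{(\log x)^{1+\alpha-\varepsilon}}\quad\text{unconditionally},\qquad
\pi_A(x,t)\ll x^{1-\frac\alpha2+\varepsilon}\quad\text{under GRH}.
\end{equation}
They obtained somewhat larger values of $\alpha$ for $t\ne\pm2g$. Cojocaru and T.~Wang \cite{CoWa1} increased the saving under GRH to $1/(2g^2+g+2)$, and to $1/(2g^2+g+1)$ when $t=0$; in \cite{CoWa2} they treated products of non-CM elliptic curves. For $g=2$ and $t=0$, J.~Bella\"iche \cite{Be} had obtained the exponent $9/10$ by assuming both GRH and Artin's holomorphy conjecture.

This paper has three aims:

\noindent (i) to replace the logarithmic saving in \eqref{cdss} by an unconditional power saving, in every dimension;

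\noindent (ii) to remove the hypothesis that $A$ is generic;

\noindent (iii) to improve on \cite{CoWa1} and \cite{Be} for generic surfaces and $t=0$.

\noindent The analytic input that takes the place of GRH is B.~Liu's zero-free half-plane for Dedekind zeta functions \cite{Li}, stated below as Theorem \ref{liu}.

From now on, $A/\Q$ is any abelian variety of dimension $g\ge1$. For a prime $\ell$, let
$$
\rho_{A,\ell}:\Gal(\overline\Q/\Q)\longrightarrow\GL_{2g}(\Z_\ell)
$$
be the representation on its $\ell$-adic Tate module. The image is a compact $\ell$-adic Lie group, and we denote its dimension by $D_\ell$. The image preserves the form attached to a polarization up to scalars, so
$$
D_A:=\max_\ell D_\ell\le 2g^2+g+1,
$$
with equality if $A$ is generic.

\begin{theorem}\label{main1}
Let $A/\Q$ be an abelian variety and let $t\in\Z$. If $t=0$, assume that $\pi_A(x,0)=o(\pi(x))$. Define
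$$
\kappa:=\begin{cases}1/(D_A+1)&\text{if $t\ne0$,}\\ 1/D_A&\text{if $t=0$.}\end{cases}
$$
Then, uniformly in $t$:
\begin{enumerate}
\item[(i)] unconditionally,
$$\pi_A(x,t)\ll_A x^{1-\frac\kappa4}\le x^{1-\frac1{8g^2+4g+8}};$$
\item[(ii)] under GRH, for every $\varepsilon>0$,
$$\pi_A(x,t)\ll_{A,\varepsilon}x^{1-\kappa+\varepsilon}.$$
\end{enumerate}
\end{theorem}

The assumption made for $t=0$ is clearly necessary for the conclusion. It fails for CM elliptic curves, and by \eqref{cdss} it holds for generic $A$. The same method gives a polynomial lower bound for almost all nonzero traces.

\begin{corollary}\label{cor}
Let $A/\Q$ be an abelian variety. The primes $p\nmid N_A$ with
$$0<|a_{1,p}|\le p^{\frac1{4D_A}}$$
have density zero. Under GRH, the same holds with any exponent smaller than $1/D_A$.
\end{corollary}

For generic $A$, the unconditional lower bound in \cite[Corollary 2]{CoDaSiSt} is a power of $\log p$, and the statement under GRH is contained in \cite{CoWa1}.

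For surfaces, a separate argument gives more when $t=0$.

\begin{theorem}\label{main2}
Let $A/\Q$ be an abelian surface with $\End_{\overline\Q}(A)\simeq\Z$. Then:
\begin{enumerate}
\item[(i)] unconditionally, $\pi_A(x,0)\ll_A x^{31/32}$;
\item[(ii)] under GRH, $\pi_A(x,0)\ll_A x^{7/8}(\log x)^{-3/4}$.
\end{enumerate}
\end{theorem}

For generic $A$ of dimension $g\ge2$, the following table lists the values of $\delta$ for which $\pi_A(x,t)\ll x^{1-\delta+\varepsilon}$ is proved.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c|c}
&\cite{CoDaSiSt}, GRH&\cite{CoWa1}, GRH&here, GRH&here, unconditional\\ \hline
$t\ne0,\pm2g$&$\frac1{4g^2-2g+6}$&$\frac1{2g^2+g+2}$&$\frac1{2g^2+g+2}$&$\frac1{8g^2+4g+8}$\\
$t=0$, $g\ge3$&$\frac1{4g^2-2g+2}$&$\frac1{2g^2+g+1}$&$\frac1{2g^2+g+1}$&$\frac1{8g^2+4g+4}$\\
$t=0$, $g=2$&$\frac1{16}$&$\frac1{11}$&$\frac18$&$\frac1{32}$
\end{tabular}
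\end{center}

The bounds \eqref{cdss} come from Serre's Chebotarev estimates for $\ell$-adic extensions. Our proof of Theorem \ref{main1} improves those estimates in general.

\begin{theorem}\label{main3}
Let $K$ be a number field. Let $L/K$ be a Galois extension, ramified at finitely many primes, whose group is a closed subgroup $G\subseteq\GL_N(\Z_\ell)$ of dimension $D$. Let $C\subseteq G$ be closed and stable under conjugation, and suppose that its image modulo $\ell^n$ has $O(\ell^{nd})$ elements, where $0\le d<D$. Put $\kappa:=(D-d)/(2D-d)$. Then the number $\pi_C(x,L/K)$ of unramified primes of $K$ of norm at most $x$ with Frobenius in $C$ satisfies:
\begin{enumerate}
\item[(i)] unconditionally, $\pi_C(x,L/K)\ll x^{1-\kappa/4}$;
\item[(ii)] under GRH, $\pi_C(x,L/K)\ll x^{1-\kappa}(\log x)^{2\kappa-1}$.
\end{enumerate}
The implied constants depend on $L/K$, $C$ and $d$.
\end{theorem}

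Under GRH, \cite[Th\'eor\`eme 12]{Se81} gives the saving $(D-d)/(2D-r_C)$, where $r_C\le d$ is the least dimension of a conjugacy class in $C$. Theorem \ref{main3} replaces $r_C$ by $d$.

\begin{remark}
It was shown in \cite{MuMuSa} that Artin's conjecture reduces the factor $|C|$ in the Chebotarev error term to $|C|^{1/2}$, and this was developed further in \cite{Be}. To avoid Artin's conjecture, \cite{MuMuSa,CoWa1,CoWa2} pass to Borel subgroups modulo varying primes, which requires knowledge of the Galois image. We keep $\ell$ fixed. We observe that each irreducible character of $G$ is a combination of monomial characters whose total degree exceeds its own by at most a bounded factor (Lemma \ref{monomial}). This serves as well as Artin's conjecture, and it applies to every $G$.
\end{remark}

\begin{remark}
The unconditional statements above rest on Theorem \ref{liu}, which we quote from a preprint. We prove each bound for an arbitrary zero-free half-plane $\Re s>\theta$, and the saving is proportional to $1-\theta$. Thus the half-plane $\Re s>31/32$ of Cureton and Thorner \cite{CuTh} already gives any saving smaller than a quarter of the one stated. A proof of GRH for Dedekind zeta functions has been announced in \cite{ERH}; we have not verified it and do not use it.
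\end{remark}

\begin{remark}
Our bounds remain far from the order $\sqrt x/\log x$ conjectured in \cite{LaTr,CoDaSiSt}. For generic $A$ under GRH, Theorem \ref{main1} recovers the exponents of \cite{CoWa1}, and we surpass them only in the case covered by Theorem \ref{main2}.
\end{remark}

Section \ref{gen} collects the background. Section \ref{cheb} contains the Chebotarev estimate and the proof of Theorem \ref{main3}. Theorem \ref{main1} and Corollary \ref{cor} are proved in Section \ref{pf1}, and Theorem \ref{main2} in Section \ref{pf2}.

\section{Generalities}\label{gen}

\subsection{Basic notation}
The letters $p$ and $\ell$ denote rational primes, $v_\ell$ is the $\ell$-adic valuation, and $\varphi$ is Euler's function. A number field $F$ has degree $n_F$ and discriminant $d_F$, and we set
$$\mathcal L(F):=1+\frac{\log|d_F|}{n_F}.$$
If $F\subseteq F'$, then $\mathcal L(F)\le\mathcal L(F')$. For class functions on a finite group $\Gamma$ we write
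$$\langle f,f'\rangle:=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}f(\sigma)\overline{f'(\sigma)}.$$
A \emph{linear} character is one of degree $1$, and a \emph{monomial} character is one induced from a linear character of a subgroup.

We will count primes of norm in $(x/2,x]$ for large $x$. Each bound obtained has the form $x^a(\log x)^{a'}$ with $a>0$, so by dyadic summation it also holds for the primes of norm at most $x$.

\subsection{Zero-free half-planes}
For $1/2\le\theta<1$, let $\Hyp(\theta)$ be the statement that no Dedekind zeta function vanishes in $\Re s>\theta$. By GRH we mean $\Hyp(1/2)$. The following theorem builds on the work of OpenAI \cite{Op} over $\Q(\sqrt{-3})$ and on that of Cureton and Thorner \cite{CuTh}.

\begin{theorem}[{\cite[Main theorem]{Li}}]\label{liu}
For every number field $F$ and every finite-order Hecke character $\psi$ of $F$, the function $L(s,\psi)$ has no zero with $\Re s>0.874886647\ldots$. In particular, $\Hyp(0.8749)$ holds.
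\end{theorem}

Note that $2(1-0.8749)>1/4$. The strict inequality will absorb logarithms and factors $x^\varepsilon$.

The statement $\Hyp(\theta)$ implies that the $L$-function of a finite-order Hecke character $\psi$ has no zero in $\Re s>\theta$. Indeed, $L(s,\psi)$ is a factor of the zeta function of the class field of $\psi$, the other factors are holomorphic away from $s=1$, and $s=1$ is never a zero.

Whenever $\Hyp(\theta)$ is assumed, implied constants may depend on $\theta$, and we write
$$R=R(x):=\frac{x^{1-\theta}}{\log x}.$$

\subsection{Finite extensions of a number field}
Fix a smooth function $w:(0,\infty)\to[0,1]$ that is supported in $[1/4,2]$ and equals $1$ on $[1/2,1]$. (Smooth weights are used for the same purpose in \cite{Zy}.) Its Mellin transform $W(s):=\int_0^\infty w(y)y^{s-1}\,dy$ is entire, and
\begin{equation}\label{decay}
W(s)\ll(1+|\Im s|)^{-3}\qquad(-1/2\le\Re s\le2).
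\end{equation}

Let $M/K$ be a finite Galois extension of number fields with group $\Gamma$. For a class function $f$ on $\Gamma$, define
$$
\Psi(x,f):=\sum_{\mathfrak p}\sum_{j\ge1}f(\Frob_{\mathfrak p}^j)\,(\log N\mathfrak p)\,w\!\left(\frac{N\mathfrak p^j}{x}\right).
$$
Here $\mathfrak p$ runs over the primes of $K$. If $\mathfrak p$ is ramified, $f(\Frob_{\mathfrak p}^j)$ means the average of $f$ over the corresponding coset of the inertia group. Suppose that $f\ge0$, and that $f(\Frob_{\mathfrak p})\ge h>0$ for all $\mathfrak p$ in a set $\mathcal P$ of unramified primes. Then, for $x\ge4$,
\begin{equation}\label{positive}
\#\{\mathfrak p\in\mathcal P:\ x/2<N\mathfrak p\le x\}\le\frac{2\,\Psi(x,f)}{h\log x}.
\end{equation}

Let $P(M/K)$ be the set of rational primes lying below a prime ramified in $M/K$. Hensel's discriminant bound \cite[Proposition 5]{Se81} gives
\begin{equation}\label{hensel}
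\mathcal L(M)\le\mathcal L(K)+\sum_{p\in P(M/K)}\log p+\log|\Gamma|.
\end{equation}

\begin{lemma}\label{hecke}
Assume $\Hyp(\theta)$. Let $\psi$ be a linear character of order $k$ of a subgroup $H\subseteq\Gamma$, and let $f=\Ind_H^\Gamma\psi$. For $x\ge1$,
$$
\Psi(x,f)=\langle f,1\rangle W(1)\,x+O\!\left(\frac{k}{\varphi(k)}\,[\Gamma:H]\,n_K\,\mathcal L(M)\,x^\theta\right).
$$
\end{lemma}

\begin{proof}
Let $F:=M^H$, so that $n_F=[\Gamma:H]n_K$. The Artin $L$-function of $f$ is the Hecke $L$-function $L(s,\psi)$ over $F$. By Mellin inversion,
$$
\Psi(x,f)=\frac1{2\pi i}\int_{\Re s=2}-\frac{L'}{L}(s,\psi)\,W(s)\,x^s\,ds.
$$
Let $q(\psi)$ be $|d_F|$ times the norm of the conductor of $\psi$. We use two standard estimates \cite[Lemmas 5.4 and 6.2]{LaOd}: for real $u$, both the number of nontrivial zeros $\rho$ with $|\Im\rho-u|\le1$ and the quantity $|(L'/L)(-1/2+iu,\psi)|$ are
$$\ll\log q(\psi)+n_F\log(|u|+2).$$

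Move the contour to $\Re s=-1/2$. There is a pole at $s=1$ exactly when $\psi=1$, so this point contributes $\langle f,1\rangle W(1)x$. The zero at $s=0$ has order at most $n_F$ and contributes $O(n_F)$. Each nontrivial zero contributes $-W(\rho)x^\rho$, and $\Re\rho\le\theta$. By \eqref{decay},
\begin{equation}\label{explicit}
\Psi(x,f)=\langle f,1\rangle W(1)\,x+O\big((\log q(\psi)+n_F)\,x^\theta\big).
\end{equation}

Let $F'\subseteq M$ be the cyclic extension of $F$ of degree $k$ cut out by $\psi$. The characters $\psi^j$ with $(j,k)=1$ all have the same conductor. The conductor-discriminant formula therefore gives
$$
|d_{F'}|=\prod_{j=0}^{k-1}q(\psi^j)\ge q(\psi)^{\varphi(k)}.
$$
Since $\log|d_{F'}|\le k\,n_F\,\mathcal L(M)$, the lemma follows from \eqref{explicit}.
\end{proof}

\subsection{Compact $\ell$-adic Lie groups}
Let $G$ be a closed subgroup of $\GL_N(\Z_\ell)$ of dimension $D$. For $Y\subseteq G$, let $Y_n$ denote the image of $Y$ modulo $\ell^n$. We need the following facts.
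\begin{enumerate}
\item[(G1)] There are an open normal pro-$\ell$ subgroup of $G$ and an integer $r$ such that every closed subgroup of that subgroup is topologically generated by at most $r$ elements \cite[Corollary 8.34]{DiDuMaSe}.
\item[(G2)] $|G_n|\asymp_G\ell^{nD}$ \cite[Sections 3--4]{Se81}.
\item[(G3)] If $Y$ is a closed analytic subset of dimension at most $d$, then $|Y_n|\ll_Y\ell^{nd}$ \cite[Th\'eor\`eme 8]{Se81}.
\end{enumerate}

\subsection{Abelian varieties}
We need the following facts about an abelian variety $A/\Q$.
\begin{enumerate}
\item[(A1)] The representation $\rho_{A,\ell}$ is unramified at every $p\nmid\ell N_A$. For such $p$, the matrix $\rho_{A,\ell}(\Frob_p)$ is semisimple over $\Q_\ell$, has characteristic polynomial $P_{A,p}$, and multiplies the Weil pairing of any polarization by $p$ (see \cite{Ta}).
\item[(A2)] For each $\ell$ there is an integer $b\ge1$ such that $\Im\rho_{A,\ell}$ contains the group of scalars $Z:=(1+\ell^b\Z_\ell)I_{2g}$. This is a theorem of F.~Bogomolov \cite{Bo}.
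\item[(A3)] If $g=2$ and $\End_{\overline\Q}(A)\simeq\Z$, then $\Gal(\Q(A[\ell])/\Q)=\GSp_4(\F_\ell)$ for all large $\ell$. This is a theorem of Serre \cite{Se86}.
\end{enumerate}

\section{Proof of Theorem \ref{main3}}\label{cheb}

We begin with the substitute for Artin's conjecture. Its proof combines the classical analysis of primitive linear groups with a form of Artin's induction formula.

\begin{lemma}\label{monomial}
Let $\Gamma$ be a finite group with a normal $\ell$-subgroup $P$ of index at most $c$. Suppose that every subgroup of $P$ is generated by at most $r$ elements. Then every irreducible character $\chi$ of $\Gamma$ can be written as
$$
\chi=\sum_ic_i\Ind_{H_i}^\Gamma\psi_i,\qquad\text{with}\qquad\sum_i|c_i|\,[\Gamma:H_i]\le(c\,\ell^r)^2\chi(1),
$$
where $c_i\in\C$ and $\psi_i$ is a linear character of a subgroup $H_i$.
\end{lemma}

\begin{proof}
Choose a minimal subgroup $H$ such that $\chi=\Ind_H^\Gamma\phi$ for some character $\phi$ of $H$. Then $\phi$ is a faithful primitive irreducible character of $J:=H/\Ker\phi$. By Clifford's theorem, its restriction to any normal subgroup is isotypic. Hence
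\begin{equation}\label{central}
\text{every abelian normal subgroup of $J$ lies in the center $Z(J)$}
\end{equation}
(see \cite[Corollary 6.13]{Is}).

We first bound $[J:Z(J)]$. Let $Q$ be the image of $H\cap P$ in $J$. It is a normal $\ell$-subgroup of index at most $c$, generated by at most $r$ elements. Its characteristic subgroups are normal in $J$, so $Z(Q)\subseteq Z(J)$ by \eqref{central}.

Let $Q=Q_1\supseteq Q_2\supseteq\cdots$ be the lower central series, and suppose that $Q$ has nilpotency class $k\ge3$. Then $[Q_{k-1},Q_{k-1}]\subseteq Q_{2k-2}=1$. By \eqref{central}, $Q_{k-1}$ is central, so $Q_k=1$, a contradiction. Thus $Q/Z(Q)$ is abelian, and commutators in $Q$ are multiplicative in each variable.

Let $\ell^e$ be the exponent of $Q/Z(Q)$, and suppose that $e\ge2$. Since $2e-2\ge e$, for all $y,z\in Q$ we have
$$
[y^{\ell^{e-1}},z^{\ell^{e-1}}]=[y^{\ell^{2e-2}},z]=1.
$$
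The $\ell^{e-1}$-th powers therefore generate an abelian characteristic subgroup of $Q$. It is central by \eqref{central}, which contradicts the definition of $e$. So $Q/Z(Q)$ is elementary abelian, of order at most $\ell^r$, and
\begin{equation}\label{index}
[J:Z(J)]\le c\,\ell^r.
\end{equation}

We now decompose $\phi$. Let $\mathcal B$ be the set of subgroups of the form $\langle\tau\rangle Z(J)$ with $\tau\in J$. These subgroups are abelian, and $|\mathcal B|\le[J:Z(J)]$. For $B\in\mathcal B$, define a function supported on $B$ by
$$
\phi_B(\tau):=\begin{cases}\phi(\tau)&\text{if $\langle\tau\rangle Z(J)=B$,}\\0&\text{otherwise.}\end{cases}
$$
Then $\sum_B\phi_B=\phi$. Hence, for every $\sigma\in J$,
\begin{equation}\label{artin}
\sum_{B\in\mathcal B}\frac1{[J:B]}(\Ind_B^J\phi_B)(\sigma)=\frac1{|J|}\sum_{y\in J}\sum_{B\in\mathcal B}\phi_B(y\sigma y^{-1})=\phi(\sigma).
\end{equation}

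Let $\omega$ be the central character of $\phi$. We have $\phi_B(z\tau)=\omega(z)\phi_B(\tau)$ for $z\in Z(J)$, and $|\phi_B|\le\phi(1)$. So the Fourier expansion of $\phi_B$ on $B$ involves only the $[B:Z(J)]$ linear characters that extend $\omega$, and each coefficient has modulus at most $\phi(1)$. Substituting these expansions in \eqref{artin}, we obtain
$$
\phi=\sum_ic_i\Ind_{B_i}^J\psi_i,\qquad\sum_i|c_i|\,[J:B_i]\le\sum_{B\in\mathcal B}[B:Z(J)]\,\phi(1)\le[J:Z(J)]^2\phi(1).
$$
Inflate this identity to $H$ and induce it to $\Gamma$. Each index is multiplied by $[\Gamma:H]$, and $[\Gamma:H]\phi(1)=\chi(1)$. The lemma now follows from \eqref{index}.
\end{proof}

\begin{proposition}\label{tower}
Assume $\Hyp(\theta)$, and let $L/K$ be as in Theorem \ref{main3}. Let $M/K$ be a finite Galois subextension with group $\Gamma$, and let $f$ be a class function on $\Gamma$. For $x\ge1$,
$$
\Psi(x,f)=\langle f,1\rangle W(1)\,x+O_{L/K}\bigg(\Big(\sum_{\sigma\in\Gamma}|f(\sigma)|^2\Big)^{1/2}x^\theta\log(2|\Gamma|)\bigg).
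$$
\end{proposition}

\begin{proof}
Let $c$ be the index in $G$ of the pro-$\ell$ subgroup given by (G1). Its image in $\Gamma$ satisfies the hypotheses of Lemma \ref{monomial}, with $c$ and $r$ independent of $M$. Every prime factor of $|\Gamma|$ divides $c\ell$. So if $k$ is the order of a linear character of a subgroup of $\Gamma$, then $k/\varphi(k)\le c\ell$. Also $\mathcal L(M)\ll_{L/K}\log(2|\Gamma|)$ by \eqref{hensel}.

Since $\Psi(x,\cdot)$ is linear, Lemmas \ref{hecke} and \ref{monomial} give
$$
\Psi(x,\chi)=\langle\chi,1\rangle W(1)\,x+O_{L/K}\big(\chi(1)\,x^\theta\log(2|\Gamma|)\big)
$$
for every irreducible $\chi$. We conclude as in \cite{MuMuSa}. Write $f=\sum_\chi\langle f,\chi\rangle\chi$. By the Cauchy-Schwarz inequality and Parseval's identity,
\[
\sum_\chi|\langle f,\chi\rangle|\,\chi(1)\le\langle f,f\rangle^{1/2}|\Gamma|^{1/2}=\Big(\sum_{\sigma\in\Gamma}|f(\sigma)|^2\Big)^{1/2}.\qedhere
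\]
\end{proof}

Take $f$ to be the characteristic function of a conjugation-stable set $\mathcal C\subseteq\Gamma$ and apply \eqref{positive}. If $x\ge4$ and $\log|\Gamma|\ll\log x$, we obtain
\begin{equation}\label{key}
\#\{\mathfrak p\text{ unramified in }L:\ x/2<N\mathfrak p\le x,\ \Frob_{\mathfrak p}\subseteq\mathcal C\}
\ll_{L/K}\frac{x}{\log x}\left(\frac{|\mathcal C|}{|\Gamma|}+\frac{|\mathcal C|^{1/2}}{R}\right).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main3}]
Assume $\Hyp(\theta)$ and let $x$ be large. Choose $n$ such that $m:=\ell^n\asymp R^{2/(2D-d)}$. Apply \eqref{key} with $\Gamma=G_n$ and $\mathcal C=C_n$. By (G2),
$$
\frac{|C_n|}{|G_n|}+\frac{|C_n|^{1/2}}{R}\ll m^{d-D}+\frac{m^{d/2}}{R}\ll R^{-2\kappa}.
$$
Hence
$$
\pi_C(x,L/K)\ll x^{1-2(1-\theta)\kappa}(\log x)^{2\kappa-1}.
$$
Taking $\theta=1/2$ gives (ii). Taking $\theta=0.8749$, as Theorem \ref{liu} allows, gives (i).
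\end{proof}

\section{Proof of Theorem \ref{main1}}\label{pf1}

We first prove a more precise statement for a single prime $\ell$.

\begin{theorem}\label{precise}
Assume $\Hyp(\theta)$. Let $A/\Q$ be an abelian variety and let $\ell$ be a prime.
\begin{enumerate}
\item[(i)] For every integer $t\ne0$,
$$
\pi_A(x,t)\ll_{A,\ell}\ell^{v_\ell(t)}\,\frac{x}{\log x}\,R^{-\frac2{D_\ell+1}}.
$$
\item[(ii)] If $\pi_A(x,0)=o(\pi(x))$, then
$$
\pi_A(x,0)\ll_{A,\ell}\frac{x}{\log x}\,R^{-\frac2{D_\ell}}.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G:=\Im\rho_{A,\ell}$ and $D:=D_\ell$, and let $L$ be the fixed field of $\Ker\rho_{A,\ell}$. By (A1), the estimate \eqref{key} applies to $L/\Q$. Let $b$ and $Z$ be as in (A2). For $n\ge b$ write $m:=\ell^n$, so that $|Z_n|=\ell^{-b}m$. We may assume that $x$ is large in terms of $A$ and $\ell$.

(i) Define
$$
\mathcal C_n(t):=\{\sigma\in G_n:\ \tr\sigma\equiv-t\pmod m\}.
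$$
This set is stable under conjugation. It contains the Frobenius class of every $p\nmid\ell N_A$ with $a_{1,p}=t$. If $\sigma$ and $u\sigma$ both belong to it, with $u$ a scalar, then $(u-1)t\equiv0\pmod m$. Hence each coset of $Z_n$ contains at most $\ell^{v_\ell(t)}$ elements of $\mathcal C_n(t)$, and
\begin{equation}\label{density}
\frac{|\mathcal C_n(t)|}{|G_n|}\le\frac{\ell^{\,b+v_\ell(t)}}{m}.
\end{equation}
By (G2),
$$
\frac{|\mathcal C_n(t)|}{|G_n|}+\frac{|\mathcal C_n(t)|^{1/2}}{R}\ll_{A,\ell}\ell^{v_\ell(t)}\left(\frac1m+\frac{m^{(D-1)/2}}{R}\right).
$$
Choosing $m\asymp R^{2/(D+1)}$ in \eqref{key} proves (i).

(ii) Let $C:=\{\sigma\in G:\tr\sigma=0\}$. If $C$ had an interior point, it would contain the full preimage of a conjugacy class of some finite quotient of $G$. The Chebotarev Density Theorem would then give $\pi_A(x,0)\gg\pi(x)$, contrary to our assumption. So the trace does not vanish identically on any nonempty open subset of $G$, and $C$ is a closed analytic set of dimension at most $D-1$. By (G3), $|C_n|\ll m^{D-1}$.

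The set $C_n$ is a union of cosets of $Z_n$. Put $\Gamma:=G_n/Z_n$ and $\mathcal C:=C_n/Z_n$. Then $|\Gamma|\asymp m^{D-1}$ and $|\mathcal C|\ll m^{D-2}$, so
$$
\frac{|\mathcal C|}{|\Gamma|}+\frac{|\mathcal C|^{1/2}}{R}\ll_{A,\ell}\frac1m+\frac{m^{(D-2)/2}}{R}.
$$
Choosing $m\asymp R^{2/D}$ in \eqref{key} proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Assume $\Hyp(\theta)$ and let $\varepsilon>0$. We claim that, uniformly in $t$,
\begin{equation}\label{uniform}
\pi_A(x,t)\ll_{A,\varepsilon}x^{1-2(1-\theta)\kappa+\varepsilon}.
\end{equation}
For $t=0$ this follows from Theorem \ref{precise}(ii) with $\ell=2$, because $D_2\le D_A$.

For $t\ne0$ we may suppose that $|t|\le2g\sqrt x$, since otherwise $\pi_A(x,t)=0$. Fix an integer $j\ge1/\varepsilon$. The product of $\ell^{v_\ell(t)}$ over the first $j$ primes divides $t$, so one of these primes satisfies
$$\ell^{v_\ell(t)}\le|t|^{1/j}\le2g\,x^\varepsilon.$$
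Applying Theorem \ref{precise}(i) with this prime gives \eqref{uniform}. The implied constant is the largest of $j$ constants that do not depend on $t$.

Part (ii) of the theorem is \eqref{uniform} with $\theta=1/2$. For part (i), use Theorem \ref{liu} and take $\theta=0.8749$ and $\varepsilon=0.0002\,\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Assume $\Hyp(\theta)$ and fix
$$0<\eta<\eta'<\frac{2(1-\theta)}{D_A}.$$
We keep the notation of the proof of Theorem \ref{precise}, with $\ell=2$ and $m\asymp x^{\eta'}$. Let $\mathcal C\subseteq G_n$ be the union of the sets $\mathcal C_n(t)$ with $0<|t|\le x^\eta$. By \eqref{density} and (G2),
$$
\frac{|\mathcal C|}{|G_n|}\ll_A\frac1m\sum_{0<|t|\le x^\eta}2^{v_2(t)}\ll x^{\eta-\eta'}\log x,
\qquad
\frac{|\mathcal C|^{1/2}}{R}\ll_Ax^{\frac{\eta'D_A}2-(1-\theta)}\log x.
$$
Both quantities are bounded by a negative power of $x$. By \eqref{key}, the primes with $0<|a_{1,p}|\le p^\eta$ have density zero. With $\theta=0.8749$ we may take $\eta=1/(4D_A)$, and with $\theta=1/2$ we may take any $\eta<1/D_A$.
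\end{proof}

\section{Proof of Theorem \ref{main2}}\label{pf2}

Let $A/\Q$ be an abelian surface with $\End_{\overline\Q}(A)\simeq\Z$. When $a_{1,p}=0$, Frobenius acts as $-1$ on a plane in the $5$-dimensional orthogonal representation attached to $A$. Counting the vectors in this plane lets us detect these primes with monomial characters of small total degree.

Fix a polarization of $A$. Let $\ell$ be an odd prime, coprime to the degree of the polarization and large enough for (A3). Let $T$ be the $\ell$-adic Tate module, with its perfect alternating pairing $e$, and let $\mu$ be the similitude character. Let $\GSp_4(\Z_\ell)$ act on $\bigwedge^2T$ by
$$\sigma(u\wedge u'):=\mu(\sigma)^{-1}\,\sigma u\wedge\sigma u'.$$
The surjection $e:\bigwedge^2T\to\Z_\ell$ is invariant for this action. Its kernel $\mathcal V$ is free of rank $5$, and we put $V:=\mathcal V/\ell\mathcal V$.

The map $v\mapsto v\wedge v$ is a nondegenerate invariant quadratic form on $V$. By the exceptional isomorphism $\mathrm{PGSp}_4\simeq\SO_5$, the group
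$$\Gamma:=\Gal(\Q(A[\ell])/\Q)=\GSp_4(\F_\ell)$$
surjects onto $\SO(V)$. Define a nonnegative class function on $\Gamma$ by
$$f(\sigma):=\#\{v\in V:\ \sigma v=-v\}.$$

\begin{lemma}\label{large}
If $p\nmid\ell N_A$ and $a_{1,p}=0$, then $f(\Frob_p)\ge\ell^2$.
\end{lemma}

\begin{proof}
We have $P_{A,p}(X)=X^4+a_{2,p}X^2+p^2$, so its roots can be labelled $\pm\alpha,\pm\beta$ with $\alpha\beta=p$. The eigenvalues of $\Frob_p$ for the above action on $\bigwedge^2T$ are
$$1,\quad1,\quad-1,\quad-1,\quad-\alpha^2/p,\quad-\beta^2/p.$$
Passing to $\mathcal V$ removes one eigenvalue $1$. Since $\Frob_p$ is semisimple by (A1), the kernel of $\Frob_p+1$ on $\mathcal V$ has rank at least $2$. This kernel is a direct summand of $\mathcal V$, so its image in $V$ has dimension at least $2$.
\end{proof}

\begin{lemma}\label{mean}
Assume $\Hyp(\theta)$. For $x\ge1$,
$$\Psi(x,f)\ll_A\ell x+\ell^5x^\theta\log\ell.$$
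\end{lemma}

\begin{proof}
The group $\Gamma$ permutes the $(\ell^5-1)/2$ pairs $\{\pm v\}$ with $v\in V$ nonzero. As $\dim V$ is odd, the full orthogonal group of $V$ is $\{\pm1\}\times\SO(V)$. By Witt's theorem, the orbit of a pair is therefore determined by the value of the quadratic form at $v$. So there are at most $\ell$ orbits.

Choose representatives $\{\pm v_i\}$ of the orbits, with stabilizers $H_i$. Define $\epsilon_i:H_i\to\{\pm1\}$ by $\sigma v_i=\epsilon_i(\sigma)v_i$. The function $1-\epsilon_i$ equals $2$ when $\sigma v_i=-v_i$ and equals $0$ otherwise. Counting the zero vector separately, we get
$$
f=1+\sum_i\big(\Ind_{H_i}^\Gamma1-\Ind_{H_i}^\Gamma\epsilon_i\big).
$$
Thus $\langle f,1\rangle\le\ell+1$. The monomial characters on the right are induced from linear characters of order at most $2$, and their degrees add up to $1+2\sum_i[\Gamma:H_i]=\ell^5$. By \eqref{hensel} and (A1), we have $\mathcal L(\Q(A[\ell]))\ll_A\log\ell$. Applying Lemma \ref{hecke} to each term completes the proof.
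\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Assume $\Hyp(\theta)$ and let $x$ be large in terms of $A$. Choose a prime $\ell$ with $R^{1/4}\le\ell\le2R^{1/4}$. This prime meets the conditions above, and $\ell<x/2$. By \eqref{positive} and Lemmas \ref{large} and \ref{mean},
$$
\pi_A(x,0)-\pi_A(x/2,0)\ll_A\frac{\ell x+\ell^5x^\theta\log x}{\ell^2\log x}
=\frac{x}{\log x}\left(\frac1\ell+\frac{\ell^3}{R}\right)\ll\frac{x}{\log x}\,R^{-1/4}.
$$
Hence
$$\pi_A(x,0)\ll_Ax^{1-\frac{1-\theta}4}(\log x)^{-3/4}.$$
Taking $\theta=1/2$ gives (ii). Taking $\theta=7/8$, as Theorem \ref{liu} allows, gives (i).
\end{proof}

\begin{thebibliography}{CoDaSiSt}

\bibitem[Be]{Be} J.~Bella\"iche, \emph{Th\'eor\`eme de Chebotarev et complexit\'e de Littlewood}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 579--632.

\bibitem[Bo]{Bo} F.A.~Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations $\ell$-adiques}, C. R. Acad. Sci. Paris S\'er. A \textbf{290} (1980), 701--703.

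\bibitem[CoDaSiSt]{CoDaSiSt} A.C.~Cojocaru, R.~Davis, A.~Silverberg and K.E.~Stange, \emph{Arithmetic properties of the Frobenius traces defined by a rational abelian variety} (with two appendices by J-P.~Serre), Int. Math. Res. Not. (2017), no.~12, 3557--3602; arXiv:1504.00902.

\bibitem[CoWa1]{CoWa1} A.C.~Cojocaru and T.~Wang, \emph{Bounds for the distribution of the Frobenius traces associated to a generic abelian variety}, arXiv:2207.02913.

\bibitem[CoWa2]{CoWa2} A.C.~Cojocaru and T.~Wang, \emph{Bounds for the distribution of the Frobenius traces associated to products of non-CM elliptic curves}, arXiv:2205.15192.

\bibitem[CuTh]{CuTh} Cureton and Thorner, preprint on a zero-free half-plane for Dedekind zeta functions, October 2026; Theorem 1.1 and Corollary 1.2, as quoted in \cite{Li}.

\bibitem[DiDuMaSe]{DiDuMaSe} J.D.~Dixon, M.P.F.~du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

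\bibitem[El]{El} N.D.~Elkies, \emph{Distribution of supersingular primes}, Ast\'erisque \textbf{198--200} (1991), 127--132.

\bibitem[ERH]{ERH} \emph{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, arXiv:2612.21460.

\bibitem[Is]{Is} I.M.~Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem[LaOd]{LaOd} J.C.~Lagarias and A.M.~Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in: Algebraic number fields (Durham, 1975), Academic Press, 1977, 409--464.

\bibitem[LaTr]{LaTr} S.~Lang and H.~Trotter, \emph{Frobenius distributions in $\GL_2$-extensions}, Lecture Notes in Math. \textbf{504}, Springer, 1976.

\bibitem[Li]{Li} B.~Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem[MuMuSa]{MuMuSa} M.R.~Murty, V.K.~Murty and N.~Saradha, \emph{Modular forms and the Chebotarev density theorem}, Amer. J. Math. \textbf{110} (1988), 253--281.

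\bibitem[Op]{Op} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, September 2026, github.com/openai/math.

\bibitem[Se81]{Se81} J-P.~Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

\bibitem[Se86]{Se86} J-P.~Serre, \emph{R\'esum\'e des cours de 1985--1986} and \emph{Lettre \`a Marie-France Vign\'eras}, in: \OE uvres, vol.~IV, Springer, 2000.

\bibitem[Ta]{Ta} J.~Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. \textbf{2} (1966), 134--144.

\bibitem[ThZa]{ThZa} J.~Thorner and A.~Zaman, \emph{A Chebotarev variant of the Brun-Titchmarsh theorem and bounds for the Lang-Trotter conjectures}, Int. Math. Res. Not. (2018), no.~16, 4991--5027; arXiv:1606.09238.

\bibitem[Zy]{Zy} D.~Zywina, \emph{Bounds for the Lang-Trotter conjectures}, Contemp. Math. \textbf{655} (2015), 235--256.

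\end{thebibliography}

\end{document}
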